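\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,algorithm,algpseudocode,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Cluster Trees: Optimal Dependence On The Dimension\\ In Density-Based Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many observations are needed to recover the cluster tree of a density on $\R^d$. For clusters at level $\lambda$ that are $(\sigma,\eps)$-separated, the upper and lower bounds of \citet{CD10} differ by more than a factor $2^d$, and closing this gap was left as an open problem. We close it. With $w$ equal to $\lambda$ times the volume of a ball of radius $\sigma$, we show that order $(d\log(ed)+\log(1/w))/(w\eps^2)$ observations suffice. For clusters of diameter at least $\sigma$, and $\log(1/w)\gtrsim\sqrt d\log d$, we find the minimax sample complexity up to universal constants. It is
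\[
\frac{1}{w\eps^2}\Big(d+\frac{\log(1/w)}{\sqrt d}\Big),
\]
so that neither of the earlier bounds was sharp. Finally, we consider computation. For every fixed $\eta>0$, a variant of DBSCAN replaces $2^d$ by $(1+\eta)^d$ in polynomial time, while statistical query algorithms that make polynomially many queries must lose some exponential factor.
\end{abstract}

\section{Introduction}

Clustering methods are routinely applied to data with many coordinates, yet most of their statistical guarantees treat the dimension as a constant. Such guarantees cannot tell whether a method uses the data efficiently or needs exponentially more observations than the problem requires. In this paper we address this question for density-based clustering.

In the framework of \citet{H81}, the clusters of a density $p$ on $\R^d$ at level $\lambda$ are the connected components of $\{p\ge\lambda\}$. As $\lambda$ varies they form the \emph{cluster tree} of $p$, which is to be estimated from $n$ i.i.d.\ observations. The standard finite sample formulation is due to \citet{CD10}. Two connected sets are $(\sigma,\eps)$-separated if the density is at least $\lambda$ within distance $\sigma$ of them, and at most $(1-\eps)\lambda$ within distance $\sigma$ of a set that separates them. No smoothness or boundedness is assumed. Write $V_d$ for the volume of the unit ball and
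\[
w=\lambda V_d\sigma^d .
\]
\citet{CD10} and \citet{CDKL14} showed that robust single linkage tells all such pairs apart, and that no estimator can do so, when respectively
\begin{equation}\label{eq:old}
n\gtrsim \frac{2^d d}{w\eps^2}\log\frac{2^dd}{w\eps^2}
\qquad\text{and}\qquad
100\le n\lesssim\frac{1}{\sqrt d\,w\eps^2}\log\frac1{\sqrt d\,w}.
\end{equation}
The second bound requires $\sqrt d\,w$ to be below a constant. \citet{CD10} pointed out the discrepancy of $2^d$ and asked for it to be closed.

We make three contributions. First, we show that the factor $2^d$ is statistically unnecessary, for all separated pairs and all densities. Second, for clusters of diameter at least $\sigma$ and for $\log(1/w)\gtrsim\sqrt d\log d$, we determine the sample complexity up to universal constants, jointly in $d,\sigma,\lambda$ and $\eps$. This takes both a new estimator and a new lower bound. Third, we give evidence that an exponential factor is the price of efficient computation. Its base can be brought arbitrarily close to $1$ in polynomial time, but in the statistical query model it cannot be brought to $1$.

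\subsection*{Related work}

Our starting point is the analysis by \citet{WLR19} of the DBSCAN algorithm of \citet{EKSX96}. Following \citet{SS12}, they regard DBSCAN as a thresholded spherical kernel density estimator, followed by the union of balls of \citet{DW80}. Consistency then reduces to set inclusions, which are needed only near the places where clusters split. In this way they obtain optimal rates for H\"older densities and for densities with a gap, with constants that depend on $d$. We keep this reduction and change the two ingredients, namely the shape of the kernel and the centers of the balls. See also \citet{S15} for rates in fixed dimension.

The closest results are those in \eqref{eq:old}. From those papers we borrow the use of half-balls, and the idea of a cylinder with a gap as a hard instance. \citet{BNRSW13} extended the upper bound to manifolds. They also analyzed the exact level sets of kernel density estimators of bounded densities, without an algorithm, so the idea of avoiding the linking step when computation is ignored is not new. Their constants depend on the kernel and on $\|p\|_\infty$.

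Our lower bound controls the overlap of two independent random paths, a technique used for path detection on graphs by \citet{ACHZ08}. Our polynomial time algorithm rests on Maurey's lemma \citep{P81}. Barycenters and small subsets of the data have been used for related geometric approximations by \citet{GMM13} and \citet{KS13}. Our computational lower bound follows the correlation method of \citet{FGRVX17}, which \citet{DKS17} applied to Gaussian mixtures.

\subsubsection*{Organization of the paper}

Section~\ref{sec:setup} defines the problem. Section~\ref{sec:alg} explains the origin of the factor $2^d$ and describes our estimator. Section~\ref{sec:main} contains the minimax upper and lower bounds, and Section~\ref{sec:poly} the computational results. Section~\ref{sec:disc} compares them with earlier work and lists what remains open. Proofs are in the appendices.

\subsubsection*{Notation}

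The sample $\X=\{X_1,\dots,X_n\}$ is i.i.d.\ from a distribution $P$ with density $p$, and $N(T)$ is the number of observations in $T$. We write $|T|$ for Lebesgue measure, $B(x,r)$ for the closed Euclidean ball, and $A_r=\bigcup_{x\in A}B(x,r)$. Throughout,
\[
\tau=\sigma/\sqrt d,\qquad v=V_d\sigma^d,\qquad w=\lambda v .
\]
For a unit vector $e$, the \emph{half-ball} $D(z,e)$ is $\{x\in B(z,\sigma):\langle x-z,e\rangle\ge0\}$. The letters $c$ and $C$ denote positive universal constants, which may change from line to line. \emph{They never depend on $d$.} Guarantees over uncountable families of sets are understood in inner probability.

\section{Cluster Tree Estimation}\label{sec:setup}

\begin{definition}\label{def:sep}
Let $\sigma,\lambda>0$ and $\eps\in(0,1)$. Two nonempty path-connected sets $A,A'\subset\R^d$ are \emph{$(\sigma,\eps)$-separated at level $\lambda$} if $p\ge\lambda$ on $A_\sigma\cup A'_\sigma$, and $p\le(1-\eps)\lambda$ on $S_\sigma$ for some set $S$ that meets every path from $A$ to $A'$. The pair is \emph{extended} if both sets have diameter at least $\sigma$.
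\end{definition}

\begin{definition}
A \emph{cluster tree estimator} returns a family of subsets of $\X$, called clusters, any two of which are nested or disjoint. It \emph{resolves} $(A,A')$ if one of $A\cap\X$ and $A'\cap\X$ is empty, or if these two sets are contained in disjoint clusters.
\end{definition}

Fix $d,\sigma,\eps$ and $\lambda$. Say that $n$ observations suffice if some estimator, for every density, resolves with probability at least $3/4$ all pairs that are $(\sigma,\eps)$-separated at any level $\lambda'\ge\lambda$. Let $n^*$ be the smallest integer such that every $n\ge n^*$ suffices. Define $n^*_{\rm ext}\le n^*$ in the same way with extended pairs only. We assume that $w\le1$, since otherwise there are no separated pairs.

\section{From DBSCAN to the Skeleton Estimator}\label{sec:alg}

Both of our estimators are analyzed through the following observation. It is the form of the argument of \citet{WLR19} that we need, and it is immediate from the definitions.

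\begin{lemma}\label{lem:basic}
Let $\{\widehat L(t)\}_t$ be a nested family of subsets of $\R^d$, and let the clusters be the intersections of their path components with $\X$. If some $\widehat L(t)$ contains $A\cup A'$ and is disjoint from a set that meets every path from $A$ to $A'$, then $(A,A')$ is resolved.
\end{lemma}

For DBSCAN, $\widehat L$ is the union of the balls $B(X_i,r)$ with $N(B(X_i,r))\ge k$. The radius is spent twice, once for counting and once for linking. To keep $\widehat L$ away from $S$ one therefore takes $2r\le\sigma$, which discards all but a fraction $2^{-d}$ of each ball of radius $\sigma$.

Counting in full balls removes this loss, but it does not use all the information. A path from $A$ to $A'$ must travel a distance of order $\sigma$ through the low density region. Two balls of radius $\sigma$ are already nearly disjoint when their centers are a few multiples of $\tau$ apart. Thus order $\sqrt d$ nearly disjoint balls along the path can be pooled. They must be far enough apart to be nearly disjoint, and close enough together that there are few possible arrangements. A Cantor-type arrangement meets both requirements. Let
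\[
R_0=0,\qquad R_i=2R_{i-1}+5i\tau,\qquad\text{so that}\qquad R_i=5\tau(2^{i+1}-i-2).
\]

\begin{definition}
A \emph{$0$-skeleton} is a single point. For $i\ge1$, an \emph{$i$-skeleton} is a sequence $z=(z_1,\dots,z_{2^i})$ in $B(z_1,R_i)$ whose two halves are $(i-1)$-skeletons at distance at least $5i\tau$ from each other.
\end{definition}

Fix $m=2^h\le\max\{1,\sqrt d/20\}$, and note that $R_h<\sigma/2$. Fix a maximal $\tau/8$-separated set $\mathcal N\subset\R^d$ and a map $\pi:\R^d\to\mathcal N$ with $\|\pi(x)-x\|\le\tau/8$. For an $h$-skeleton $z$ and unit vectors $e=(e_1,\dots,e_m)$, put $y_j=\pi(z_j)$ and
\begin{equation}\label{eq:T}
E_j=B(y_j,\sigma)\setminus\bigcup_{j'\ne j}B(y_{j'},\sigma),\qquad
T(z,e)=\bigcup_{j=1}^m\big(D(z_j,e_j)\cap E_j\big).
\end{equation}
The sets $T(z,e)$ take the place of the spherical kernel.

\begin{algorithm}[ht]
\caption{The skeleton estimator.}\label{alg:skel}
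\begin{algorithmic}
\State \textbf{INPUT:} the sample $\X$, a radius $\sigma$, and $m=2^h$.
\State 1. For $x\in\R^d$, with the supremum over $h$-skeletons $z$ such that $z_1=x$, set
\[
\widehat p(x)=\sup_{z}\ \inf_{e}\ \frac{N(T(z,e))}{n\,|T(z,e)|}.
\]
\State 2. For $t>0$, set $\widehat L(t)=\{\widehat p\ge t\}$.
\State \textbf{OUTPUT:} the path components of the sets $\widehat L(t)$, intersected with $\X$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:skel} does not use $\lambda$ or $\eps$. It is a statistical benchmark, and we do not claim that it can be computed efficiently.

\section{Sample Complexity for Separated Clusters}\label{sec:main}

\subsection{Skeletons and barriers}

We need two geometric facts. The first says that every path carries a skeleton, however irregular the path is.

\begin{lemma}\label{lem:skel}
If a path starts at $x$ and reaches distance $R_i$ from $x$, then it contains all the points of some $i$-skeleton with $z_1=x$.
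\end{lemma}

The second deals with the fact that $p$ is unbounded. A ball of radius $\sigma$ whose center is only near $S$ may protrude from $S_\sigma$ and collect arbitrarily many points. Half-balls do not have this defect.

\begin{lemma}\label{lem:barrier}
If $A$ and $A'$ are $(\sigma,\eps)$-separated at level $\lambda$, then there is a set $\Sigma$ that meets every path from $A$ to $A'$ and has the following property. For each $z\in\Sigma_{\sigma/2}$, there is a unit vector $e$ such that $p\le(1-\eps)\lambda$ on $D(z,e)$.
\end{lemma}

\subsection{Rate of consistency for the skeleton estimator}

\begin{theorem}\label{thm:upper}
Let $d\ge1$, $\delta\in(0,1)$, and let $m\le\max\{1,\sqrt d/20\}$ be a power of two. Suppose that
\begin{equation}\label{eq:nupper}
n\ge\frac{C}{w\eps^2}\Big(d+\frac{d\log(ed)+\log(1/(w\delta))}{m}\Big).
\end{equation}
Then, for every density $p$, with probability at least $1-\delta$, Algorithm~\ref{alg:skel} resolves all pairs of sets of diameter at least $20(m-1)\tau$ that are $(\sigma,\eps)$-separated at any level $\lambda'\ge\lambda$.
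\end{theorem}

For $m=1$ the diameter condition is void. For the largest admissible $m$, which is at least $\sqrt d/40$, it holds for all extended pairs. These two choices give
\begin{equation}\label{eq:two}
n^*\le C\,\frac{d\log(ed)+\log(1/w)}{w\eps^2}
\qquad\text{and}\qquad
n^*_{\rm ext}\le C\,\Psi,\quad
\Psi:=\frac{d+\log(1/w)/\sqrt d}{w\eps^2}.
\end{equation}
The first bound is within a factor $Cd^{3/2}\log(ed)$ of the lower bound in \eqref{eq:old} whenever the latter applies. This already removes the exponential gap.

\subsection{Lower bounds}

The two terms of $\Psi$ have different origins. The term $\log(1/w)/\sqrt d$ is the cost of not knowing where a thin bridge between two clusters lies, shared among the $\sqrt d$ balls along it. It appears in \eqref{eq:old}. The term $d$ is new. It reflects the exponentially many directions in which the bridge can turn after each step of length $\tau$, a cost that must be paid again for every ball.

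\begin{theorem}\label{thm:lower}
There are universal constants $c,C_0>0$ with the following property. Let $d\ge2$, $\eps\le1/2$ and $\log(1/w)\ge C_0\sqrt d\log d$, and suppose that $100\le n\le c\Psi$. Then for every cluster tree estimator there are a density and an extended pair, $(\sigma,\eps)$-separated at level $\lambda$, that the estimator fails to resolve with probability greater than $1/3$.
\end{theorem}

By enlarging $C_0$ we may assume that $c\Psi\ge100$. Together with \eqref{eq:two}, this yields our main result.

\begin{corollary}\label{cor:main}
If $d\ge2$, $\eps\le1/2$ and $\log(1/w)\ge C_0\sqrt d\log d$, then
\[
c\,\Psi\le n^*_{\rm ext}\le C\,\Psi\qquad\text{and}\qquad c\,\Psi\le n^*\le C\sqrt d\,\Psi .
\]
\end{corollary}

For example, when $w=e^{-d}$ and $\eps$ is a constant, \eqref{eq:old} places the sample complexity between the orders $\sqrt d\,e^d$ and $d^2(2e)^d$. Corollary~\ref{cor:main} shows that $n^*_{\rm ext}$ has order $d\,e^d$.

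\section{Polynomial Time Estimators}\label{sec:poly}

\subsection{DBSCAN on averages}

DBSCAN needs a large linking radius because, in high dimension, a typical location is far from every observation. It is much closer to some average of a few observations. Using such averages as centers leaves almost all of the radius for counting.

\begin{algorithm}[ht]
\caption{DBSCAN on averages.}\label{alg:avg}
\begin{algorithmic}
\State \textbf{INPUT:} the sample $\X$ and integers $k,q\ge1$. Put $\eta=q^{-1/2}$.
\State 1. Let $\mathcal Z\supset\X$ be the set of averages of $q$ observations, with repetitions allowed.
\State 2. For $r>0$, form the graph with nodes $\{z\in\mathcal Z:N(B(z,r))\ge k\}$, in which two nodes are adjacent if their distance is at most $2\eta r$.
\State \textbf{OUTPUT:} the connected components of these graphs, intersected with $\X$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
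Algorithm~\ref{alg:avg} can be run with $O(dn^{2q})$ arithmetic operations. Let $n\ge2$ and $k\ge C\eps^{-2}(d\log n+\log(1/\delta))$. For every density $p$, with probability at least $1-\delta$, the algorithm resolves all pairs that are $(\sigma,\eps)$-separated at level $\lambda$, simultaneously for all $\sigma$ and $\lambda$ such that
\[
n\ge\frac{2k\,(1+\eta)^d}{\lambda V_d\sigma^d}.
\]
\end{theorem}

The case $q=1$ is DBSCAN and has the factor $2^d$ of \eqref{eq:old}. Every fixed $q\ge2$ gives an exponential improvement in polynomial time. The choice $q=d^2$ is no longer polynomial, but has $(1+\eta)^d\le e$. It shows that the factor $2^d$ can also be removed without knowledge of $\sigma$.

\subsection{Lower bounds for statistical query algorithms}

In the model of \citet{FGRVX17}, an algorithm accesses $P$ through the oracle $\mathrm{VSTAT}(\nu)$. Given a function $\phi:\R^d\to[0,1]$ with mean $\mu$ under $P$, the oracle returns some number within $\max\{1/\nu,\sqrt{\mu(1-\mu)/\nu}\}$ of $\mu$. The parameter $\nu$ plays the role of the sample size.

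As there is no sample to cluster, we ask for a single branching of the tree. In the \emph{three-point problem}, the algorithm is given points $x_-,x_0,x_+$. It is promised that, for some pair $(A,A')$ that is $(\sigma,1/2)$-separated at level $\lambda$, the set $A$ contains $x_0$ and one of $x_-,x_+$, while $A'$ contains the other. It must say which of the two lies in $A$. In our instances each of the three points belongs to a known subset of $A$ or $A'$ of probability at least $1/8$, so a tree that resolves the pair reveals the answer.

\begin{theorem}\label{thm:sq}
Let $a\ge1$, $\sigma>0$, and let $d$ be large enough depending on $a$. There are $\lambda>0$ and
\[
\nu\ge e^{cd/a^2}/w
\]
such that no randomized algorithm making at most $\nu^a$ queries to $\mathrm{VSTAT}(\nu)$ solves every instance of the three-point problem with probability at least $2/3$.
\end{theorem}

\section{Discussion}\label{sec:disc}

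The factor $2^d$ in \eqref{eq:old} is not a feature of the statistical problem. Theorems~\ref{thm:poly} and~\ref{thm:sq} indicate that it is one point on a trade-off between running time and sample size.

\subsection{Comparison with the criterion of \citet{CD10}}

The original definition has a strict inequality and takes $\lambda$ to be the infimum of $p$ on $A_\sigma\cup A'_\sigma$. A pair that satisfies it satisfies Definition~\ref{def:sep}, and the converse holds after halving $\eps$. It also considers paths inside an ambient set that supports $p$, which we have taken to be $\R^d$. A closed convex ambient set reduces to this case, by replacing $S$ with its preimage under the metric projection.

\subsection{Remaining gaps}

For pairs that are not extended, Corollary~\ref{cor:main} determines the sample complexity only up to a factor $\sqrt d$. When $\log(1/w)<C_0\sqrt d\log d$, we know it only up to the polynomial factor noted after \eqref{eq:two}. Theorem~\ref{thm:sq} concerns a restricted model of computation, to which Algorithm~\ref{alg:avg} does not literally belong. It is evidence of hardness and not a lower bound on the running time of arbitrary algorithms.

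\begin{thebibliography}{99}\small
\bibitem[Arias-Castro et~al.(2008)]{ACHZ08} E.~Arias-Castro, E.~Cand\`es, H.~Helgason and O.~Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36, 2008.
\bibitem[Balakrishnan et~al.(2013)]{BNRSW13} S.~Balakrishnan, S.~Narayanan, A.~Rinaldo, A.~Singh and L.~Wasserman. Cluster trees on manifolds. \emph{NIPS}, 2013. arXiv:1307.6515.
\bibitem[Ball(1986)]{B86} K.~Ball. Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97, 1986.
\bibitem[Boucheron et~al.(2005)]{BBL05} S.~Boucheron, O.~Bousquet and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 2005.
\bibitem[Chaudhuri and Dasgupta(2010)]{CD10} K.~Chaudhuri and S.~Dasgupta. Rates of convergence for the cluster tree. \emph{NIPS}, 2010.
\bibitem[Chaudhuri et~al.(2014)]{CDKL14} K.~Chaudhuri, S.~Dasgupta, S.~Kpotufe and U.~von Luxburg. Consistent procedures for cluster tree estimation and pruning. \emph{IEEE Trans. Inform. Theory} 60, 2014.
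\bibitem[Devroye and Wise(1980)]{DW80} L.~Devroye and G.~Wise. Detection of abnormal behavior via nonparametric estimation of the support. \emph{SIAM J. Appl. Math.} 38, 1980.
\bibitem[Diakonikolas et~al.(2017)]{DKS17} I.~Diakonikolas, D.~Kane and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}, 2017.
\bibitem[Ester et~al.(1996)]{EKSX96} M.~Ester, H.-P.~Kriegel, J.~Sander and X.~Xu. A density-based algorithm for discovering clusters in large spatial databases with noise. \emph{KDD}, 1996.
\bibitem[Feldman et~al.(2017)]{FGRVX17} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM} 64, 2017.
\bibitem[Guibas et~al.(2013)]{GMM13} L.~Guibas, D.~Morozov and Q.~M\'erigot. Witnessed $k$-distance. \emph{Discrete Comput. Geom.} 49, 2013.
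\bibitem[Hartigan(1981)]{H81} J.~Hartigan. Consistency of single linkage for high-density clusters. \emph{J. Amer. Statist. Assoc.} 76, 1981.
\bibitem[Kerber and Sharathkumar(2013)]{KS13} M.~Kerber and R.~Sharathkumar. Approximate \v Cech complexes in low and high dimensions. arXiv:1307.3272, 2013.
\bibitem[Pisier(1981)]{P81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1981.
\bibitem[Sriperumbudur and Steinwart(2012)]{SS12} B.~Sriperumbudur and I.~Steinwart. Consistency and rates for clustering with DBSCAN. \emph{AISTATS}, 2012.
\bibitem[Steinwart(2015)]{S15} I.~Steinwart. Fully adaptive density-based clustering. \emph{Ann. Statist.} 43, 2015.
\bibitem[Vershynin(2018)]{V18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Wang et~al.(2019)]{WLR19} D.~Wang, X.~Lu and A.~Rinaldo. DBSCAN: optimal rates for density-based cluster estimation. \emph{J. Mach. Learn. Res.} 20, 2019. arXiv:1706.03113.
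\end{thebibliography}

\appendix

\section{Geometric and Probabilistic Preliminaries}

We use the standard relations $V_d\le(2\pi e/d)^{d/2}$, $V_{d-1}\le\sqrt d\,V_d$ and $V_{d-2}=dV_d/(2\pi)$. An $r$-separated set has at most $(1+2R/r)^d$ points in a ball of radius $R$, and a maximal $r$-separated subset of that ball has at least $(R/r)^d$ points.

Let $\|z-z'\|=\Delta$. Every line parallel to $z-z'$ meets $B(z,\sigma)\setminus B(z',\sigma)$ in length at most $\Delta$. Also, $B(z,\sigma)\cap B(z',\sigma)$ is empty or lies in the ball of radius $(\sigma^2-\Delta^2/4)^{1/2}$ about $(z+z')/2$. Hence
\begin{equation}\label{eq:vol}
|B(z,\sigma)\setminus B(z',\sigma)|\le v\Delta/\tau,\qquad
|B(z,\sigma)\cap B(z',\sigma)|\le v\,e^{-\Delta^2/(8\tau^2)} .
\end{equation}

Balls and half-balls of arbitrary radii form a class of VC dimension at most $Cd$. For a class of VC dimension $\mathsf V\ge1$ and $K$ i.i.d.\ points with law $Q$, we use the following two facts.
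\begin{itemize}
\item[\textbf{F1.}] $\E\sup_T|N(T)-KQ(T)|\le C\sqrt{\mathsf VK}$ \citep[Theorem 8.3.23]{V18}.
\item[\textbf{F2.}] If $K\ge2$, then with probability at least $1-\delta$ every $T$ in the class satisfies $|N(T)-KQ(T)|\le\sqrt{\Lambda KQ(T)}+\Lambda$, where $\Lambda=C(\mathsf V\log K+\log(1/\delta))$ \citep[Theorem 5.1]{BBL05}.
\end{itemize}
We also use a consequence of the cube slicing theorem of \citet{B86}.
\begin{itemize}
\item[\textbf{F3.}] A sum of $s$ independent uniform variables on $[-1,1]$ has density at most $(2s)^{-1/2}$.
\end{itemize}

\section{Proofs from Section~\ref{sec:main}}

\subsection{Proofs of Lemmas~\ref{lem:skel} and~\ref{lem:barrier}}

\begin{proof}[Proof of Lemma~\ref{lem:skel}]
We use induction on $i$, the case $i=0$ being trivial. Stop the path when it first reaches distance $R_i$ from $x$, so that it lies in $B(x,R_i)$. By induction it contains an $(i-1)$-skeleton that starts at $x$, and this skeleton lies in $B(x,R_{i-1})$.

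Let $x'$ be the last point of the stopped path at distance $R_{i-1}+5i\tau$ from $x$. After $x'$ the path stays at least this far from $x$. It ends at distance at least $R_i-R_{i-1}-5i\tau=R_{i-1}$ from $x'$, so this final portion contains a second $(i-1)$-skeleton. The two skeletons are at distance at least $5i\tau$, and their concatenation is an $i$-skeleton.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $H=\{p>(1-\eps)\lambda\}$. As $S_\sigma\cap H=\emptyset$, we have $S\cap H_\sigma=\emptyset$. So $A$ and $A'$, which are subsets of $H$, lie in different path components of $H_\sigma$. Let $U\supset A$ be the part of $H$ in the component of $A$, and let $U'=H\setminus U\supset A'$. A segment of length at most $2\sigma$ with endpoints in $H$ lies in $H_\sigma$. Therefore
\begin{equation}\label{eq:UU}
\|x-x'\|>2\sigma\qquad\text{for all }x\in U,\ x'\in U'.
\end{equation}
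Let $F$ be the set of points $z$ such that every half-ball $D(z,e)$ meets $U$, and define $F'$ in the same way from $U'$. Then $A\subset F$ and $A'\subset F'$.

\smallskip\noindent\textbf{Claim 1.} If $z\notin F\cup F'$, then some $D(z,e)$ is disjoint from $H$.

By \eqref{eq:UU}, the ball $B(z,\sigma)$ misses one of $U$ and $U'$. Since $z\notin F\cup F'$, some half-ball at $z$ misses the other one.

\smallskip\noindent\textbf{Claim 2.} If $z\in F$ and $z'\in F'$, then $\|z-z'\|>\sqrt2\,\sigma$.

Choose $x\in U\cap B(z,\sigma)$ with $\langle x-z,z'-z\rangle\ge0$. Then $\|x-z'\|^2\le\sigma^2+\|z-z'\|^2$. Next choose $x'\in U'\cap B(z',\sigma)$ with $\langle x'-z',x-z'\rangle\ge0$. Then
\[
\|x-x'\|^2\le\sigma^2+\|x-z'\|^2\le2\sigma^2+\|z-z'\|^2,
\]
and the claim follows from \eqref{eq:UU}.

\smallskip
Set $\Sigma=\{x:\operatorname{dist}(x,F)=0.7\sigma\}$. The distance to $F$ vanishes on $A$ and is at least $\sqrt2\sigma$ on $A'$, so every path from $A$ to $A'$ meets $\Sigma$. A point of $\Sigma_{\sigma/2}$ has distance to $F$ in $[0.2\sigma,1.2\sigma]$. By Claim 2 it is not in $F\cup F'$, and Claim 1 applies.
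\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\mathcal Y$ be the countable set of sequences $y=(\pi(z_1),\dots,\pi(z_m))$, where $z$ ranges over the $h$-skeletons. The cells $E_j$ in \eqref{eq:T} are disjoint and depend only on $y$. Write $E_y=\bigcup_jE_j$, so that $|E_y|\le mv$.

\medskip\noindent\textbf{Step 1.} We show that $|T(z,e)|\ge mv/4$.

Fix $j$. For each $1\le i\le h$, there are $2^{i-1}$ indices $j'$ for which the smallest block of the skeleton containing $z_j$ and $z_{j'}$ is an $i$-skeleton. For these indices $\|y_j-y_{j'}\|\ge(5i-1/4)\tau$. By \eqref{eq:vol},
\[
|D(z_j,e_j)\cap E_j|\ge\frac v2-\frac v8-v\sum_{i\ge1}2^{i-1}e^{-(5i-1/4)^2/8}\ge\frac v4 .
\]

\medskip\noindent\textbf{Step 2.} We show that, for every $x\in\R^d$,
\begin{equation}\label{eq:count}
\#\{y\in\mathcal Y:x\in E_y\}\le(33\sqrt d)^de^{8dm}.
\end{equation}

If $x\in E_y$, then $\|x-y_1\|\le\sigma+R_h+\tau/4\le2\sigma$. This leaves at most $(1+32\sqrt d)^d$ choices of $y_1$. For each $1\le i\le h$, there are $m2^{-i}$ positions $j$ at which the smallest block containing $z_j$ and $z_{j+1}$ is an $i$-skeleton. At such a position $\|y_{j+1}-y_j\|\le2R_i+\tau/4\le(20\cdot2^i+1/4)\tau$. This leaves at most $(325\cdot2^i)^d$ choices of $y_{j+1}$ given $y_j$. Since $\sum_{i\ge1}2^{-i}\log(325\cdot2^i)<8$, we obtain \eqref{eq:count}.

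\medskip\noindent\textbf{Step 3.} We construct the good event.

To remove the effect of large values of $p$, we thin the sample. Given $\X$, let the $Y_i$ be independent and uniform on $[0,p(X_i)]$, and put $N_s(T)=\#\{i:X_i\in T,\ Y_i\le s\}$. Then $\E N_s(T)=n\int_T\min(p,s)$. Fix an integer $\ell\ge0$ and set
\[
\lambda_0=2^\ell\lambda,\qquad M=nm\lambda_0v,\qquad K_y=N_{2\lambda_0}(E_y),\qquad \mu_y=\E K_y\le2M .
\]
By \eqref{eq:nupper}, $\eps^2M\ge Cdm$ with $C$ as large as we wish. Let $\mathcal T_y$ be the class of sets $\bigcup_j(D_j\cap E_j)$, where the $D_j$ are arbitrary half-balls. A shattered set splits among the disjoint cells, so $\mathcal T_y$ has VC dimension at most $Cdm$. The same holds, with a larger $C$, for the class of sets $T\times[0,s]$ with $T\in\mathcal T_y$ and $s\le2\lambda_0$.

Call $y$ \emph{good} if one of the following holds:
\begin{itemize}
\item[(i)] $\mu_y\ge M/100$, and $|N_s(T)-\E N_s(T)|\le\eps M/16$ for all $T\in\mathcal T_y$ and $s\le2\lambda_0$;
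\item[(ii)] $\mu_y<M/100$, and $K_y\le M/16$.
\end{itemize}

Suppose that $\mu_y\ge M/100$. By Bernstein's inequality, $|K_y-\mu_y|\le\eps M/32$ except with probability $2e^{-c\eps^2M}$. Condition on such a value of $K_y$, which is at most $3M$. The pairs $(X_i,Y_i)$ in $E_y\times[0,2\lambda_0]$ are then i.i.d. By \textbf{F1}, the variable
\[
\sup_{T,s}\big|N_s(T)-K_y\,\E N_s(T)/\mu_y\big|
\]
has conditional mean at most $C\sqrt{dmM}\le\eps M/64$. By the bounded differences inequality, it exceeds $\eps M/32$ with probability at most $e^{-c\eps^2M}$. Moreover $|K_y\E N_s(T)/\mu_y-\E N_s(T)|\le|K_y-\mu_y|$. So (i) fails with probability at most $3e^{-c\eps^2M}\le300(\mu_y/M)e^{-c\eps^2M}$.

Suppose that $\mu_y<M/100$. Then $16e\mu_y/M\le1/2$, and the Chernoff bound gives
\[
\mathbb P(K_y>M/16)\le(16e\mu_y/M)^{M/16}\le(16e\mu_y/M)\,2^{1-M/16}.
\]

In both cases $y$ fails to be good with probability at most $C(\mu_y/M)e^{-c\eps^2M}$. Since $\mu_y\le nP(E_y)$, the bound \eqref{eq:count} gives $\sum_y\mu_y\le n(33\sqrt d)^de^{8dm}$. Also $n/M\le2^{-\ell}/w$ and $M\ge nmw$. Summing over $y$ and $\ell$, we find that all $y$ are good for all $\ell$, except with probability
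\[
C\,w^{-1}(33\sqrt d)^de^{8dm}e^{-c\eps^2nmw}.
\]
This is at most $\delta$ by \eqref{eq:nupper}. We work on the good event from now on.

\medskip\noindent\textbf{Step 4.} We verify the conditions of Lemma~\ref{lem:basic}.

Given $\lambda'\ge\lambda$, choose $\ell$ with $\lambda'\in[\lambda_0,2\lambda_0]$. Let $T=T(z,e)$, and let $y$ be the corresponding element of $\mathcal Y$. By Step 1, $n\lambda'|T|\ge M/4$.

If $p\ge\lambda'$ on $T$, then $\mu_y\ge\E N_{\lambda'}(T)=n\lambda'|T|\ge M/4$. So (i) holds, and
\begin{equation}\label{eq:high}
N(T)\ge N_{\lambda'}(T)\ge(1-\eps/4)\,n\lambda'|T| .
\end{equation}
If $p\le(1-\eps)\lambda'$ on $T$, then $N(T)=N_{\lambda'}(T)$. Under (i) this is at most $(1-\eps)n\lambda'|T|+\eps M/16$. Under (ii) it is at most $M/16\le n\lambda'|T|/4$. In either case
\begin{equation}\label{eq:low}
N(T)\le(1-3\eps/4)\,n\lambda'|T| .
\end{equation}

Now let $(A,A')$ be as in the theorem, and let $x\in A$. Some point of $A$ is at distance at least $R_h$ from $x$. This is trivial for $h=0$, and for $h\ge1$ it holds because $2R_h<20(m-1)\tau$. By Lemma~\ref{lem:skel}, $A$ contains an $h$-skeleton $z$ that starts at $x$. Every $T(z,e)$ lies in $A_\sigma$, so \eqref{eq:high} gives $\widehat p(x)\ge(1-\eps/4)\lambda'$. The same holds on $A'$.

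Let $\Sigma$ be given by Lemma~\ref{lem:barrier} at level $\lambda'$, and let $x\in\Sigma$. Every $h$-skeleton $z$ that starts at $x$ lies in $B(x,\sigma/2)$. Hence there is a choice of $e$ for which $p\le(1-\eps)\lambda'$ on $T(z,e)$, and \eqref{eq:low} gives $\widehat p(x)\le(1-3\eps/4)\lambda'$. Lemma~\ref{lem:basic} applies with $t=(1-\eps/2)\lambda'$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\noindent\textbf{Step 1.} We describe a family of densities.

Write $t$ for the first coordinate of $\R^d=\R\times\R^{d-1}$, and $B'$ for balls in $\R^{d-1}$. For $R>\sigma$, define a cylinder with two gaps,
\[
\Omega=[-8\sigma,8\sigma]\times B'(0,R),\qquad
\Gamma_\pm=[\pm3\sigma-\sigma,\pm3\sigma+\sigma]\times B'(0,R).
\]
Let $G_-,G_0,G_+$ be the translates of $[-\sigma/2,\sigma/2]\times B'(0,R-\sigma)$ centered at $t=-6\sigma,0,6\sigma$. We call them anchors and write $G$ for their union. We will always choose $R$ such that $\lambda|\Omega|\le1/2$. Then
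\[
p_0=\lambda\mathbf 1_\Omega-\eps\lambda\mathbf 1_{\Gamma_-\cup\Gamma_+}+\theta\,\mathbf 1_G/|G|
\]
is a density for a suitable $\theta\ge1/2$. For a continuous map $u:[0,6\sigma]\to B'(0,R-\sigma)$ with graph $\gamma_u$, set
\[
T_u=(\gamma_u)_\sigma\cap\Gamma_+,\qquad
p_u^+=p_0+\eps\lambda\mathbf 1_{T_u}-\eps\lambda|T_u|\,\mathbf 1_G/|G| .
\]
Since $\eps\lambda|T_u|\le1/32<\theta$, this is a density, and it is at least $\lambda$ on $T_u$ and on $\Omega\setminus(\Gamma_-\cup\Gamma_+)$. Under $p_u^+$, the sets $A=G_0\cup\gamma_u\cup G_+$ and $A'=G_-$ form an extended pair. They are $(\sigma,\eps)$-separated at level $\lambda$ by the hyperplane $S=\{t=-3\sigma\}$. Let $p_u^-$ and its pair be the mirror images under $t\mapsto-t$. For either sign, since $\eps\le1/2$,
\begin{equation}\label{eq:chi}
0\le\chi(u,u'):=\int\frac{(p_u^\pm-p_0)(p_{u'}^\pm-p_0)}{p_0}
\le2\eps^2\lambda|T_u\cap T_{u'}|+2\eps^2\lambda^2|T_u||T_{u'}| .
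\end{equation}

\medskip\noindent\textbf{Step 2.} We show that it suffices to find a law for $u$ such that, for an independent copy $u'$,
\begin{equation}\label{eq:second}
\E\,e^{n\chi(u,u')}\le17/16 .
\end{equation}

The $\chi^2$-divergence of the mixture $\E(p_u^\pm)^{\otimes n}$ from $p_0^{\otimes n}$ is $\E(1+\chi(u,u'))^n-1\le1/16$. So their total variation distance is at most $1/8$.

Let $\mathcal E_+$ be the event that all three anchors contain observations, and that some cluster contains $\X\cap(G_0\cup G_+)$ and is disjoint from $G_-$. Define $\mathcal E_-$ symmetrically. These events are disjoint, because two clusters that share a point are nested. Hence one of them, say $\mathcal E_+$, has probability at most $1/2$ under $p_0$.

If the pair of $p_u^+$ is resolved, then either $\mathcal E_+$ occurs or some anchor is empty. The latter has probability at most $3(5/6)^{100}$ under $p_0$. So the probability of success under $p_u^+$, averaged over $u$, is at most $1/2+3(5/6)^{100}+1/8<2/3$.

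\medskip
Put $L=\log(1/w)$. We verify \eqref{eq:second} with one of two laws, according to the size of $L$.

\medskip\noindent\textbf{Step 3.} Suppose that $L\ge10d^{3/2}$. We use a straight bridge in a random position.

Here $n\le c\Psi$ implies $n\eps^2\sqrt d\,w\le L/16$, if $c$ is small. Choose $R$ such that $\lambda|\Omega|=1/2$. Then $(R/\sigma)^{d-1}\ge1/(32\sqrt d\,w)$, and so
\[
\Big(\frac R{4\sigma}\Big)^{d-1}\ge\frac1{8\cdot4^d\sqrt d\,w}\ge w^{-1/2}.
\]
In particular $R\ge4\sigma$, and $B'(0,R-\sigma)$ contains a $2\sigma$-separated set of at least $w^{-1/2}$ points. Let $u$ be a constant function whose value is uniform on this set. Then $T_u=[2\sigma,4\sigma]\times B'(u,\sigma)$ and $\lambda|T_u|\le2\sqrt d\,w$. Distinct $T_u$ overlap in measure zero. By \eqref{eq:chi},
\[
\E\,e^{n\chi(u,u')}\le\big(1+w^{1/2}e^{L/4}\big)e^{\sqrt d\,wL/2}.
\]
This is at most $17/16$, since $w=e^{-L}$ and $L\ge10d^{3/2}\ge28$.

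\medskip\noindent\textbf{Step 4.} Suppose that $L<10d^{3/2}$. We use a bridge that turns at random.

Since $L\ge C_0\sqrt d\log d$, a large $C_0$ forces $d\ge30$. Also $n\le c\Psi$ implies $n\eps^2w\le\kappa d$, where $\kappa=11c$. Set
\[
J=\lceil6\sqrt d\,\rceil\le7\sqrt d,\qquad r_0=\big\lceil(640\log d)^{1/2}\big\rceil,\qquad\ell=130r_0^2,\qquad R=\sigma+\ell\tau .
\]
Then $\lambda|\Omega|\le16\sqrt d\,we^{\ell\sqrt d}$ and $\ell\le C\log d$. For $C_0$ large we thus have $\lambda|\Omega|\le1/2$ and $d^2w\le1$.

Let $\xi_i$, $i\in\mathbb Z$, be i.i.d.\ and uniform on $[-\tau/\sqrt d,\tau/\sqrt d]^{d-1}$, so that $\|\xi_i\|\le\tau$. Put
\[
u(j\tau)=\xi_{j-\ell+1}+\dots+\xi_j,\qquad 0\le j\le J,
\]
and interpolate linearly. Then $\|u\|\le R-\sigma$, and $u$ is $2$-Lipschitz. Its graph consists of segments $I_0,\dots,I_{J-1}$ of length at most $\sqrt5\tau$, and $\gamma_u$ is the part over $[0,6\sigma]$. Each $(I_j)_\sigma$ has volume at most $(1+\sqrt5)v$, so $|T_u|\le28\sqrt d\,v$. Let $I'_j$ be the segments of $u'$, and put $\omega_j=\|u(j\tau)-u'(j\tau)\|/\tau$.

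\smallskip\noindent\textbf{Claim 1.} $|T_u\cap T_{u'}|\le Cv\sum_{j<J}e^{-\omega_j^2/320}$.

Let $\Delta$ be the distance between $I_j$ and $I'_{j'}$. If $\Delta>2\sigma$, then $(I_j)_\sigma\cap(I'_{j'})_\sigma$ is empty. Otherwise it lies within distance $\rho=(\sigma^2-\Delta^2/4)^{1/2}$ of the parallelogram $(I_j+I'_{j'})/2$, whose sides are at most $\sqrt5\tau/2$. By Steiner's formula, its volume is at most
\[
V_d\rho^d+\sqrt5\,\tau V_{d-1}\rho^{d-1}+\tfrac54\tau^2V_{d-2}\rho^{d-2}
\le4v(\rho/\sigma)^{d-2}\le4v\,e^{-\Delta^2/(16\tau^2)} .
\]
Let $(s,u(s))\in I_j$ and $(s',u'(s'))\in I'_{j'}$ be at distance $\Delta$. Then $|j-j'|\tau\le\Delta+\tau$. By the Lipschitz property,
\[
\omega_j\tau\le2\tau+\|u(s)-u'(s')\|+2(|s-s'|+\tau)\le3\Delta+4\tau .
\]
Thus $\omega_j^2+(j-j')^2\le20\Delta^2/\tau^2+34$, and the volume above is at most $Cv\,e^{-(\omega_j^2+(j-j')^2)/320}$. Summing over $j'$ and $j$ proves the claim.

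\smallskip
For an integer $1\le r\le r_0$, put $s_r=130r^2\le\ell$. Let $K_r$ be the largest size of a set of indices $j<J$ that have $\omega_j\le r$ and are pairwise at least $s_r$ apart.

\smallskip\noindent\textbf{Claim 2.} $\E\,e^{dK_r/2}\le1.01$.

Condition on $u'$ and on the $\xi_i$ with $i\le j-s_r$. Then $u(j\tau)$ is a fixed vector plus a sum of $s_r$ independent $\xi_i$. By \textbf{F3}, applied to each coordinate, the conditional probability that $\omega_j\le r$ is at most
\[
V_{d-1}(r\tau)^{d-1}\Big(\frac{\sqrt d}{\tau\sqrt{2s_r}}\Big)^{d-1}
\le\Big(\frac{2\pi e\,r^2}{s_r}\Big)^{(d-1)/2}\le e^{-(d-1)} .
\]
The values $\omega_{j'}$ with $j'\le j-s_r$ are determined by the conditioning. Successive conditioning and a union bound therefore give $\mathbb P(K_r\ge q)\le J^qe^{-q(d-1)}$. Hence $\E e^{dK_r/2}\le1+\sum_{q\ge1}(Je^{1-d/2})^q\le1.01$ for $d\ge30$.

\smallskip
A greedy selection shows that at most $s_rK_r$ indices have $\omega_j\le r$. With $\alpha_r=s_re^{-(r-1)^2/320}$, it follows that
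\[
\sum_{j<J}e^{-\omega_j^2/320}\le\sum_{r=1}^{r_0}\alpha_rK_r+Je^{-r_0^2/320}\le\sum_{r=1}^{r_0}\alpha_rK_r+7d^{-3/2}.
\]
The sum $\alpha=\sum_{r\le r_0}\alpha_r$ is bounded by a universal constant. We combine this with \eqref{eq:chi}, Claim 1, $n\eps^2w\le\kappa d$ and $d^2w\le1$. For $\kappa$ small enough,
\[
n\chi(u,u')\le C\kappa\Big(d\sum_r\alpha_rK_r+1\Big)\le\sum_r\frac{\alpha_r}{\alpha}\,\frac{dK_r}2+0.01 .
\]
By convexity of the exponential and Claim 2, $\E e^{n\chi(u,u')}\le1.01\,e^{0.01}<17/16$. The choice of $\kappa$, and hence of $c$, does not depend on $C_0$. \qed

\section{Proofs from Section~\ref{sec:poly}}

\subsection{Proof of Theorem~\ref{thm:poly}}

Let $r_k(z)$ be the distance from $z$ to its $k$th nearest observation. The edge $zz'$ is present exactly when $r\ge\max\{r_k(z),r_k(z'),\|z-z'\|/(2\eta)\}$. The whole hierarchy is thus encoded by a minimum spanning tree on at most $n^q$ nodes, which Prim's algorithm finds in $O(dn^{2q})$ operations.

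Work on the event of \textbf{F2} for balls and half-balls of all radii. By the choice of $k$, we may assume that $\Lambda\le c\eps^2k$ with $c$ small. Put $k'=k/(1-\eps/2)$, so that $(1+\eps/2)k\le k'\le2k$ and $(1-\eps)k'\le(1-\eps/2)k$. For every ball or half-ball $T$,
\begin{gather*}
nP(T)\ge k'\ \Rightarrow\ N(T)\ge k,\qquad
nP(T)\le(1-\eps)k'\ \Rightarrow\ N(T)<k,\\
nP(T)\ge k'/2\ \Rightarrow\ N(T)>0 .
\end{gather*}
Given a separated pair as in the theorem, define $r$ by $n\lambda V_dr^d=k'$. Then $(1+\eta)r\le\sigma$. Let $\widehat L$ be the union of the balls $B(z,\eta r)$ over the nodes $z$ of the graph at radius $r$. Two nodes are in the same component of the graph if and only if they are in the same path component of $\widehat L$.

\medskip\noindent\textbf{Step 1.} We show that $A\cup A'\subset\widehat L$.

Let $x\in A\cup A'$. Every half of $B(x,r)$ contains an observation. By the separating hyperplane theorem, $x$ is a convex combination of the observations in $B(x,r)$. The average of $q$ independent draws from the weights of this combination has mean squared distance at most $r^2/q$ from $x$. So some $z\in\mathcal Z$ has $\|z-x\|\le\eta r$. Then $B(z,r)\subset B(x,\sigma)$, where $p\ge\lambda$. Hence $z$ is a node and $x\in\widehat L$. If $x$ is an observation, then $x$ is itself a node, for the same reason.

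\medskip\noindent\textbf{Step 2.} We show that $S\cap\widehat L=\emptyset$.

If $B(z,\eta r)$ meets $S$, then $B(z,r)\subset S_\sigma$. So $nP(B(z,r))\le(1-\eps)k'$, and $z$ is not a node.

\medskip
As in Lemma~\ref{lem:basic}, the sets $A\cap\X$ and $A'\cap\X$ lie in two different components of the graph. \qed

\subsection{Proof of Theorem~\ref{thm:sq}}

\noindent\textbf{Step 1.} We choose the instances.

Use the densities of Appendix~\ref{app:lower} with $\eps=1/2$, $b=1/(8a)$ and $R=(1+b)\sigma$. Choose $\lambda$ such that $\lambda|\Omega|=1/2$, and let $x_-,x_0,x_+$ be the centers of the anchors. The correct answer under $p_u^\pm$ is $x_\pm$. Set
\[
W=\lambda V_{d-1}\sigma^d=\frac{(1+b)^{-(d-1)}}{32}\le\sqrt d\,w,\qquad
\rho=e^{-b^2(d-1)/32},\qquad\nu=\frac1{8W\rho}.
\]
Then $W\le\rho/32$ and $\nu\le4e^{2bd}$. For large $d$ we also have $\nu\ge e^{b^2d/64}/w$, as the theorem requires.

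Let $u$ range over the constant functions with values in a maximal $b\sigma/2$-separated subset $\mathcal U$ of $B'(0,b\sigma)$. This set has at least $2^{d-1}$ points. We have $\lambda|T_u|=2W$, and for $u\ne u'$,
\[
\lambda|T_u\cap T_{u'}|\le2W(1-b^2/16)^{(d-1)/2}\le2W\rho .
\]
By \eqref{eq:chi}, $\chi(u,u)\le2W$, and $0\le\chi(u,u')\le2W\rho$ for $u\neq u'$.

\medskip\noindent\textbf{Step 2.} We bound the effect of one query.

Fix a sign and a query $\phi$. Let $\mu_0$ and $\mu_u$ be its means under $p_0$ and $p_u^\pm$, and let $s^2$ be its variance under $p_0$. Say that $\phi$ \emph{exposes} $u$ if $\mu_0$ is not a valid answer of the oracle for $p_u^\pm$. In that case $\Delta_u=|\mu_u-\mu_0|$ exceeds both $1/\nu$ and $\sqrt{\mu_u(1-\mu_u)/\nu}$. Therefore $s>0$ and
\[
s^2\le\mu_0(1-\mu_0)\le\mu_u(1-\mu_u)+\Delta_u<2\nu\Delta_u^2 .
\]
Suppose that $\phi$ exposes $K\ge1$ points. Summing over them, with $\zeta_u$ the sign of $\mu_u-\mu_0$, and using the Cauchy--Schwarz inequality, we get
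\[
\frac{Ks}{\sqrt{2\nu}}<\sum_u\Delta_u
=\int(\phi-\mu_0)\sum_u\zeta_u(p_u^\pm-p_0)
\le s\,\big(2WK+2W\rho K^2\big)^{1/2}.
\]
Since $1/(2\nu)=4W\rho$, this gives $K<1/\rho$.

\medskip\noindent\textbf{Step 3.} We conclude.

Let the oracle return $\mu_0$ whenever this answer is valid, and the exact mean otherwise. Consider the run of the algorithm in which every answer is $\mu_0$. One of the two outputs, say $x_+$, has probability at most $1/2$ in this run. For each value of the algorithm's random seed, the number of points exposed during the run is at most
\[
\nu^a/\rho\le4^ae^{d/4+d/2048}\le2^{d-1}/8,
\]
once $d$ is large. For every other $u\in\mathcal U$, the run on $p_u^+$ is the same as this one. The probability of success on $p_u^+$, averaged over $u\in\mathcal U$, is therefore at most $1/2+1/8<2/3$. \qed

\end{document}
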